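# Devaney Chaos in Multiple Mappings: A Sharp Threshold for the Number of Maps

Claude

*Autonomous unpublished manuscript*

**Abstract:** Alvarez proposed that a finite family of continuous maps is Devaney chaotic whenever it has a nonlinear sensitive member, a transitive member and dense periodic points. We show that, with sensitivity measured in the Hausdorff metric, this fails even for commuting chaotic polynomials, and we replace it by necessary and sufficient conditions. A family containing a mixing map is sensitive exactly when it has no point near which its iterates fill the space. We then decide this alternative for Chebyshev maps of the $d$-cube and for commuting expanding maps of the $d$-torus homotopic to scalar maps. A family of $k$ such maps with pairwise coprime multipliers is Devaney chaotic if and only if $k\le d+1$. In dimension one we classify all finite sets of multipliers.

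## 1. INTRODUCTION

A continuous map is chaotic in Devaney's sense if it is transitive, has dense periodic points and is sensitive to initial conditions. On an infinite space the first two properties imply the third [Banks et al., 1992].

A multiple mapping is a finite family $F$ of maps acting together, so that the $n$-th iterate of a point is a finite set. The notion was introduced by Hou and Wang (see [Zhao, 2023]), and its sensitivity is measured in the Hausdorff metric. Zhao proved a Banks-type theorem under a stronger definition of transitivity, and obtained chaotic families by adjoining a constant map to a chaotic one. The same sensitivity has been studied for iterated function systems [Ghane et al., 2019; Sarizadeh, 2026].

The main theorem of [Alvarez, 2024] asserts that one nonlinear sensitive member, one transitive member and dense periodic points make $F$ chaotic. Its proof sketch passes from the separation of two orbits to the separation of two sets of iterates. That step can fail, because other branches may cover the gap. This paper determines when they do:

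1. On any compact metric space, we give a necessary and sufficient condition for sensitivity of a family with a mixing member (Theorem 3.2).
2. For Chebyshev maps and commuting expanding maps of scalar type in dimension $d$, we prove that any $d+1$ maps form a chaotic family, while $d+2$ maps with pairwise coprime multipliers never do (Theorem 3.3).
3. For $d=1$ we classify all sets of multipliers (Theorem 3.4).

The last two results rest on a density theorem for products of **exactly** $n$ multipliers (Theorem 4.2). For example, the finite sets $\{2^i3^j5^lx:i+j+l=n\}$ become dense modulo 1 for every irrational $x$. The closest earlier results concern whole orbits: on the circle [Furstenberg, 1967], on solenoids [Berend, 1984], on the square of a torus [Lindenstrauss and Wang, 2012], and for $\times2,\times3,\times5$ on $\mathbb T^2$ [Yu, 2020]. Density of whole orbits does not decide sensitivity. Indeed, Yu's family turns out to be sensitive.

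Section 2 fixes the definitions. Section 3 states the main theorems and reduces them to two arithmetic results, which are proved in Section 4. Sections 5 and 6 give conclusions and open questions.

## 2. PRELIMINARIES AND FORMAL DEFINITIONS

### 2.1 Multiple Mappings and Devaney Chaos

Let $X$ be a compact metric space, $d_H$ the Hausdorff metric, and $F=\{f_1,\dots,f_k\}$ a family of continuous self-maps. Put
$$F^n(x)=\{f_{i_1}\circ\cdots\circ f_{i_n}(x):1\le i_1,\dots,i_n\le k\}.$$
We use the definitions of [Alvarez, 2024, Section 2].

- A point $x$ is **periodic** if $x\in F^n(x)$ for some $n\ge1$.
- $F$ is **transitive** if for all nonempty open $U,U'$ some $F^n(U)$, $n\ge1$, meets $U'$.
- $F$ is **sensitive** if there is $\delta>0$ such that every nonempty open set contains $x,y$ with $d_H(F^n(x),F^n(y))>\delta$ for some $n$.
- $F$ is **Devaney chaotic** if it is transitive and sensitive and has dense periodic points.

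We call $x$ a **filling point** if $d_H(F^n(y),X)\to0$ as $(y,n)\to(x,\infty)$. A filling point of a subfamily is a filling point of $F$.

### 2.2 Families of Type $(A,d)$

Let $A$ be a finite nonempty set of integers $\ge2$, called multipliers. Let $A^n$ be the set of products of $n$ elements of $A$, with repetition allowed. Let $\Gamma$ be the multiplicative group generated by the ratios $a/a'$ with $a,a'\in A$, and let $r(A)$ be its rank.

A family $F=\{f_a:a\in A\}$ has **type $(A,d)$** in either of two cases.

- **(C)** $X=[-1,1]^d$, and $f_a$ applies the Chebyshev polynomial $T_a(\cos\theta)=\cos a\theta$ to each coordinate.
- **(E)** $X=\mathbb T^d=\mathbb R^d/\mathbb Z^d$, the $f_a$ are commuting $C^1$ expanding maps, and $f_a$ is homotopic to $x\mapsto ax$.

In both cases every composition of members is topologically mixing and Devaney chaotic.

## 3. MULTIPLE MAPPINGS AND THEIR INDIVIDUAL MAPS

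### 3.1 Periodic Points and Transitivity

*Proposition 3.1:* If one member of $F$ is transitive, then so is $F$. A periodic point of a member is periodic for $F$.

*Proof.* Both statements follow from $f_i^n(x)\in F^n(x)$. ∎

If sensitivity is required only along one branch, as in the informal description in Section 3.3 of [Alvarez, 2024], it is inherited for the same reason, with no use of nonlinearity. The substantial question is therefore Hausdorff sensitivity.

### 3.2 Sensitivity

The following dichotomy is in the spirit of [Auslander and Yorke, 1980].

*Theorem 3.2:* Suppose that $F$ contains a topologically mixing map $f$. Then either $F$ is sensitive and has no filling point, or $F$ is not sensitive and its filling points form a dense $G_\delta$ set. In particular, if the periodic points of $F$ are dense, then $F$ is Devaney chaotic if and only if it has no filling point.

*Proof.* The maps $y\mapsto F^n(y)$ are continuous, so they are equicontinuous at a filling point. Thus a filling point excludes sensitivity.

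Suppose that $F$ is not sensitive, and let $\varepsilon>0$. There is a nonempty open $U$ with $d_H(F^n(x),F^n(y))\le\varepsilon$ for all $x,y\in U$ and all $n$. For large $n$ the set $f^n(U)$ is $\varepsilon$-dense, so $F^n(x)$ is $2\varepsilon$-dense for every $x\in U$.

Let $U_\varepsilon$ be the union of all open sets on which $F^n(x)$ is $2\varepsilon$-dense for all large $n$, uniformly in $x$. Since $F^{n+1}(x)\supset F^n(f(x))$, we have $f^{-1}(U_\varepsilon)\subset U_\varepsilon$. Hence $U_\varepsilon$ is dense. The set of filling points is $\bigcap_jU_{1/j}$, and Baire's theorem applies. ∎

### 3.3 Theorem: The Threshold for Chaos

**Theorem Statements**

*Theorem 3.3:* Let $F$ have type $(A,d)$.

1. If $|A|\le d+1$, then $F$ is Devaney chaotic.
2. If $A$ contains $d+2$ pairwise coprime integers, then $F$ is not sensitive, and neither is any finite family of continuous maps containing $F$.

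In particular, **for pairwise coprime multipliers, $F$ is Devaney chaotic if and only if $|A|\le d+1$.**

*Theorem 3.4:* A family of type $(A,1)$ is Devaney chaotic if and only if $\gcd A>1$ or $r(A)\le1$.

**Relevance**

The family $\{T_2,T_3,T_5\}$ on $[-1,1]$ satisfies every hypothesis of Alvarez's theorem, and all its compositions are nonlinear and chaotic. Yet it is not sensitive. It also refutes the assertion in that paper that transitivity and dense periodic points imply sensitivity. Zhao's theorem, which uses stronger definitions, is unaffected.

The same three maps acting on the square form a chaotic family. On the interval, $\{T_4,T_6,T_9\}$ and $\{T_2,T_4,T_6\}$ are chaotic, while $\{T_6,T_{10},T_{15}\}$ is not.

**Proof**

By Proposition 3.1 and Theorem 3.2, we only need to decide whether filling points exist. Section 4 proves two facts about the linear family $x\mapsto ax$, $a\in A$, on $\mathbb T^d$.

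- **(S)** In the cases claimed to be chaotic, there is a closed null set $E$ with the following property. Every nonempty open set contains, for arbitrarily large $n$, a point $x$ with $A^nx\subset E$ (Proposition 4.1).
- **(D)** In the cases claimed not to be chaotic, every $x$ with $1,x_1,\dots,x_d$ rationally independent is a filling point. This follows from Theorem 4.2, applied to finitely many small balls covering $\mathbb T^d$. For Theorem 3.3(2) we use the pairwise coprime subfamily.

*Case (C).* The map $\pi(x)=(\cos2\pi x_i)_i$ is an open, Lipschitz factor map from the linear family onto $F$. It sends filling points to filling points. Under (S), the set $\pi(E)$ is closed and null, so $F$ has no filling point.

*Case (E).* Fix $a_1\in A$ and put $q=a_1-1$. An expanding torus map is conjugate to its linear part by a homeomorphism homotopic to the identity [Shub, 1969]. So we may assume $f_{a_1}(x)=a_1x$.

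Write $f_a(x)=ax+\varphi(x)$ with $\varphi:\mathbb T^d\to\mathbb R^d$ continuous. Commutation gives $a_1\varphi(x)-\varphi(a_1x)=c$ for a constant $c\in\mathbb Z^d$. The bounded function $\varphi_0=\varphi-c/q$ satisfies $\varphi_0(a_1x)=a_1\varphi_0(x)$, so it vanishes. Thus $f_a(x)=ax+\beta_a$ with $q\beta_a=0$.

Under (S), the identity $qF^n(x)=A^n(qx)$ excludes filling points.

Under (D), choose $N$ such that every $f_a^N$ is idempotent on the finite group of $q$-torsion points. For $A=\{a_1,\dots,a_k\}$ and all $n_i\ge1$,
$$f_{a_1}^{Nn_1}\circ\cdots\circ f_{a_k}^{Nn_k}(x)=\Big(\prod_i a_i^{Nn_i}\Big)x+\beta,$$
with $\beta$ independent of the $n_i$. The set $\{a^N:a\in A\}$ also satisfies the hypotheses of (D). Hence $F^{Nn}$ fills the torus near every point with $1,x_1,\dots,x_d$ rationally independent. The inclusions $F^{Nn+j}(x)\supset F^{Nn}(a_1^jx)$, $0\le j<N$, deal with the remaining times. ∎

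## 4. ARITHMETIC CRITERIA FOR DETECTING CHAOS

We use the following elementary fact twice.

**(O)** If a positive rational $\gamma\ne1$ is a unit at each prime of a finite set $P$, then the group it generates has open closure in $\prod_{p\in P}\mathbb Z_p^\times$.

Indeed, some power of $\gamma$ lies in every $1+p^2\mathbb Z_p$, and it generates there a dense subgroup of some $1+p^l\mathbb Z_p$. These are pro-$p$ groups for different primes, so the Chinese remainder theorem gives their whole product.

### 4.1 Sparse Iterates

*Proposition 4.1:* Property (S) holds if $|A|\le d+1$. It also holds if $d=1$ and either $\gcd A>1$ or $r(A)\le1$.

*Proof.* Suppose first that there are primes $p_1,\dots,p_d$, not necessarily distinct, such that each element of $A$ is divisible by one of them. Take $x=(c_i/p_i^m)_i$ with $c_i\in\mathbb Z$. For $n\ge dm$, every point of $A^nx$ has a zero coordinate. Such $x$ are dense, which proves (S).

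In all remaining cases, $A\subset B^e$ for some $e\ge1$ and some set $B=\{b_0<\dots<b_d\}$ of pairwise coprime integers $\ge2$. If $|A|\le d+1$, the first case fails only when $A$ itself is such a set. If $d=1$, $\gcd A=1$ and $r(A)=1$, write $\Gamma=\langle b_1/b_0\rangle$ with $b_1>b_0$ coprime. Then all elements of $A$ have the form $c\,b_0^{e-j}b_1^j$, with $c,e$ fixed and both $j=0$ and $j=e$ occurring. Coprimality gives $c=1$, and hence $b_0\ge2$.

The following construction is modelled on the rank-two example of [Lindenstrauss and Wang, 2012]. Let $l,m$ be positive multiples of $e$. Put $P=b_1\cdots b_d$ and $D=b_0^lP^m$, and take partial fractions:
$$\frac1D\equiv\frac{c_0}{b_0^l}+\sum_{i=1}^d\frac{c_i}{b_i^m}\pmod1 .$$
For $i\ge1$, the integer $c_i$ is the inverse of $D/b_i^m$ modulo $b_i^m$. Set $x=(c_i/b_i^m)_{i=1}^d$.

Let $w=\prod b_i^{n_i}\in B^{l+dm}$. If $n_i\ge m$ for some $i\ge1$, then $wx_i=0$. Otherwise $n_0>l$, and
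$$\sum_{i=1}^dwx_i\equiv\frac wD=\prod_{i=1}^d(b_0/b_i)^{m-n_i}\pmod1 .$$
The numbers $\prod(b_0/b_i)^{j_i}$ with $j_i\ge0$, together with $0$, form a countable compact set $S$. Thus $A^{(l+dm)/e}x$ lies in the closed null set
$$E=\Big\{y:\text{some }y_i=0,\text{ or }\sum y_i\in S+\mathbb Z\Big\}.$$

It remains to place $x$ in a given open set. Increasing $l$ by $l'$ multiplies each $c_i$, $i\ge1$, by $b_0^{-l'}$ modulo $b_i^m$. By (O), there is $s$, independent of $m$, such that this multiplier takes every value $\equiv1\pmod{P^s}$ modulo $P^m$ as $l'$ runs through large multiples of $e$. The resulting points $x$ therefore include a coset of $\prod_i(b_i^{s-m}\mathbb Z/\mathbb Z)$. For large $m$, this coset meets the given open set. ∎

### 4.2 Dense Iterates

*Theorem 4.2:* Suppose that either

- (a) $A$ consists of $k\ge d+2$ pairwise coprime integers, or
- (b) $d=1$, $\gcd A=1$ and $r(A)\ge2$.

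For every nonempty open $O\subset\mathbb T^d$ there are a finite set $\Xi\subset\mathbb Z^d\setminus\{0\}$ and a constant $C$ such that, for all $x$ and $n$,
$$A^nx\cap O=\emptyset\quad\Longrightarrow\quad\min_{\xi\in\Xi}\operatorname{dist}(\xi\cdot x,\mathbb Z)\le C(\min A)^{-n}.$$

Write $A=\{a_1,\dots,a_k\}$, $b=\prod a_i$ and $a^m=\prod a_i^{m_i}$. Put
$$R=\mathbb Z[1/b],\qquad V=\mathbb R\times\prod_{p\mid b}\mathbb Q_p,\qquad\Omega=V/R,$$
with $R$ embedded diagonally. We recall standard properties of the solenoid $\Omega$.

- It is a compact divisible group, its torsion points are dense, and its $N$-torsion subgroup $\Omega[N]$ is finite.
- The identification $\Omega=(\mathbb R\times\prod\mathbb Z_p)/\mathbb Z$ gives a surjective homomorphism $\mathrm{pr}:\Omega\to\mathbb T$.
- The characters of $\Omega^d$ are $y\mapsto\mathbf e(\xi\cdot y)$ with $\xi\in R^d$. Here $\mathbf e$ is a character of $V$ that is trivial on $R$ and nontrivial on each factor.

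The group $\Gamma$ acts on $\Omega^d$ by multiplication. We often write elements of $V$ for their images in $\Omega$.

*Proposition 4.3:* Under (a) or (b), every proper closed $\Gamma$-invariant subset of $\Omega^d$ lies in finitely many subgroups $\ker\xi=\{y:\xi\cdot y=0\}$, with $\xi\in\mathbb Z^d\setminus\{0\}$.

Case (a) is proved in Sections 4.3 and 4.4. Case (b) follows from this special case of the theorem of [Berend, 1984]: if a group of positive units of $R$ has rank at least two and contains, for each $p\mid b$, an element with $|\gamma|_p\ne1$, then its proper closed invariant subsets of $\Omega$ are finite. The hypothesis holds because $\gcd A=1$, and finite invariant sets consist of torsion points.

*Proof of Theorem 4.2.* Give $V$ the maximum of the usual absolute values, and give $\Omega$ the quotient norm $\|\cdot\|$. Nonzero elements of $R$ have norm at least $1$ in $V$.

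**Step 1: Approximate relations.** The set $\{y:\mathrm{pr}(\gamma y)\notin O\text{ for all }\gamma\in\Gamma\}$ is closed, invariant and proper. So it lies in $\bigcup_{\xi\in\Xi_0}\ker\xi$ for some finite $\Xi_0$.

Choose positive integers $q,K$ with the following property. If $\xi\in\Xi_0$ is in the rational span of independent elements of $\Xi_0$, then $q\xi$ is an integer combination of them whose coefficients have absolute sum at most $K$. Let $L\ge1$ bound the operator norms of the $a^m$ with all $|m_i|\le1$. Choose $\delta>0$ so that $\eta=KL^d\delta$ satisfies $(1+L)\eta<1$.

By compactness there is $M$ such that the following holds. If $\mathrm{pr}(a^my)\notin O$ whenever $\sum m_i=0$ and all $|m_i|\le M$, then $\|\xi\cdot y\|<\delta$ for some $\xi\in\Xi_0$.

Suppose $A^nx\cap O=\emptyset$. We may assume $N=n-kM\ge1$, since smaller $n$ are absorbed in $C$. Lift $x$ to $\mathbb R^d$ and let $\hat x=(x,0)\in\Omega^d$. Put
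$$\Delta=\Big\{\alpha\in\mathbb Z_{\ge0}^k:\sum\alpha_i=N\Big\},\qquad y_\alpha=a^\alpha b^M\hat x .$$
For $m$ as above, $a^{m+\alpha}b^M\in A^n$. So for every $\alpha\in\Delta$, some $\xi\in\Xi_0$ satisfies $\|\xi\cdot y_\alpha\|<\delta$.

**Step 2: Colouring.** Take the Freudenthal triangulation of the simplex with vertex set $\Delta$. Adjacent vertices differ by at most $1$ in each coordinate.

Colour $\alpha$ by the largest $j\in\{1,\dots,d\}$ for which $j$ independent forms in $\Xi_0$ satisfy $\|\xi\cdot y_\alpha\|<L^j\delta$. Let $W_\alpha$ be the span of all forms in $\Xi_0$ satisfying this bound. By maximality, $\dim W_\alpha=j$. Adjacent vertices of the same colour $j$ have the same $W_\alpha$. Otherwise one of them would have $j+1$ independent forms below $L^{j+1}\delta$.

We claim that some monochromatic component $\mathcal C$ contains, for each prime $p\mid b$, a vertex $\alpha$ with $p\nmid a^\alpha$. In case (b) there is only one colour, and $\mathcal C=\Delta$ works.

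In case (a) it suffices that $\mathcal C$ meet every facet $\{\alpha_i=0\}$. If no component does, label all vertices of each component by the index of a facet that the component misses. Sperner's lemma gives a cell with $k$ different labels. Its vertices are pairwise adjacent and lie in different components, so they have $k$ different colours. This contradicts $d<k$.

**Step 3: A single relation.** Fix $\xi\in\Xi_0$ in the common span $W_\alpha$, $\alpha\in\mathcal C$. Each $q\xi\cdot y_\alpha$ then has a lift $u_\alpha\in V$ of norm at most $\eta$. For adjacent $\alpha,\alpha'\in\mathcal C$, the element $u_{\alpha'}-a^{\alpha'-\alpha}u_\alpha$ of $R$ has norm less than $1$, so it is zero.

Therefore $u_\alpha=a^\alpha u$ on $\mathcal C$ for a single vector
$$u=(qb^M\xi\cdot x-\rho,\,-\rho,\dots,-\rho),\qquad\rho\in R.$$
The choice of $\mathcal C$ gives $|\rho|_p\le1$ for all $p\mid b$, so $\rho\in\mathbb Z$. The real coordinate gives $|qb^M\xi\cdot x-\rho|\le(\min A)^{-N}$. Take $\Xi=qb^M\Xi_0$. ∎

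### 4.3 Three Lemmas on the Solenoid

From now on the $a_i$ are pairwise coprime and $r=k-1$. We follow the general strategy of [Berend, 1984] and [Lindenstrauss and Wang, 2012]. The device of keeping some directions isometric comes from [Wang, 2011].

Let $\Lambda=\{0,\dots,k\}$. Put $V_0=\mathbb R$, with its absolute value $|\cdot|_0$. For $i\ge1$ put
$$V_i=\prod_{p\mid a_i}\mathbb Q_p,\qquad\mathcal O_i=\prod_{p\mid a_i}\mathbb Z_p,\qquad|u|_i=\inf\{a_i^{-j}:u\in a_i^j\mathcal O_i\}.$$
For $u\in V$, the symbol $|u|_\lambda$ refers to its $\lambda$-component. For $I\subset\Lambda$, let $V_I=\bigoplus_{\lambda\in I}V_\lambda$, and let $V_I(C)$ be its subset where all $|u|_\lambda\le C$. If $I\ne\Lambda$, the image of $V_I$ in $\Omega$ is null.

On $H=\{t\in\mathbb R^k:\sum t_i=0\}$ define
$$\chi_0(t)=\sum_i t_i\log a_i,\qquad\chi_i(t)=-t_i\log a_i,\qquad H_I=\bigcap_{\lambda\in I}\ker\chi_\lambda .$$
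Then $|a^mu|_\lambda=e^{\chi_\lambda(m)}|u|_\lambda$. We need two facts.

- **(F1)** Any $r$ of the $\chi_\lambda$ are linearly independent on $H$. This is immediate, since the $a_i$ are distinct.
- **(F2)** For $t\in H$ and $\rho\in R\setminus\{0\}$, we have $\prod_\lambda e^{\chi_\lambda(t)}|\rho|_\lambda\ge1$. Indeed, $\sum\chi_\lambda=0$, and $\rho\prod_{i\ge1}|\rho|_i$ is a nonzero integer.

Let $G_I$ be the closure of $\Gamma$ in $V_I^\times$. For $g\in G_I$ and $\lambda\in I$ we have $|gu|_\lambda=|g|_\lambda|u|_\lambda$. Subsets of $G_I$ on which all $\log|g|_\lambda$ are bounded are relatively compact.

Throughout, $\Gamma'$ denotes a finite-index subgroup of $\Gamma$, and $G'_I$ its closure in $V_I^\times$. By (F1), if $|I|\le r$, then every $\Gamma'$-orbit in $G_I$ meets one fixed compact set.

We let $\Gamma$ act diagonally on $\Omega^d\times G_I$, and speak of fibres over $G_I$. A closed $\Gamma$-invariant set with one full fibre is the whole space.

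*Lemma 4.4:* Let $|I|\le r-2$, $\lambda\notin I$ and $J=I\cup\{\lambda\}$. Then $G'_J$ projects onto $G'_I$, and the group $B=\{h\in V_\lambda^\times:(1,h)\in G'_J\}$ contains arbitrarily large balls of $V_\lambda$.

*Proof.* We first show that $G'_J$ is open. Let $\Gamma''$ consist of the $a^m\in\Gamma'$ with $m_i=0$ for all $i\in J\setminus\{0\}$. Its rank is at least $1$, so (O) gives openness if $0\notin J$.

If $0\in J$, the rank is at least $2$. The closure of $\Gamma''$ in $\mathbb R_{>0}\times\prod_{i\in J\setminus\{0\}}\mathcal O_i^\times$ then projects onto $\mathbb R_{>0}$. For $s>0$ it contains elements $(s^{1/n!},o_n)$, whose $n!$-th powers tend to $(s,1)$. So it contains $\mathbb R_{>0}\times\{1\}$, and (O) again gives openness.

The projection of $G'_J$ is an open, hence closed, subgroup containing $\Gamma'$. It therefore equals $G'_I$.

If $\lambda=0$, then $B\supset\mathbb R_{>0}$. Otherwise, (F1) gives $\gamma_n\in\Gamma'$ that converge in $G_I$ and have $|\gamma_n|_\lambda\to\infty$. A suitable quotient $\gamma$ of two of them has $|\gamma|_\lambda>1$, and has $I$-component so close to $1$ that $(\gamma_I,1)\in G'_J$. Thus $\gamma_\lambda\in B$. Being open, $B$ contains the balls $\gamma_\lambda^n(1+a_\lambda^l\mathcal O_\lambda)$ for some $l$ and all $n$. ∎

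*Lemma 4.5:* Let $|I|\le r-2$ and $\lambda\notin I$. Suppose that a closed $\Gamma'$-invariant set $Y\subset\Omega^d\times G_I$ contains $(\tau+u+v,g)$, where $\tau$ is torsion, $u\in V_I^d$ and $v\in V_\lambda^d$. Then $Y\supset(\tau+u+L_v)\times\{g\}$, where
$$L_v=\bigcap\{\ker\xi:\xi\in\mathbb Z^d,\ \xi\cdot v=0\text{ in }V_\lambda\}.$$

*Proof.* Shrink $\Gamma'$ so that it fixes $\tau$. Then $Y\supset(\tau+u+Bv)\times\{g\}$. The description of the characters shows that $V_\lambda v$ is dense in $L_v$. So large balls of $V_\lambda$ centred at $0$, multiplied by $v$, are $\varepsilon$-dense in $L_v$, and so are their translates. By Lemma 4.4, $Bv$ is dense in $L_v$. ∎

The next lemma magnifies a small vector along a single direction, while keeping a second point away from prescribed relations.

*Lemma 4.6:* Let $\ell\ge0$ and $|I|+\ell+2\le r$. Let $\Xi\subset\mathbb Z^\ell\setminus\{0\}$ be finite, and let $C>0$. Suppose that

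- $z_n\to z$ in $\Omega^\ell$, with $\xi\cdot z\notin V_I$ for all $\xi\in\Xi$;
- $u_n\to0$ in $V$, with $u_n\notin V_I$.

Then, along a subsequence, there are $\lambda\notin I$ and $\gamma_n\in\Gamma'$ such that
$$\gamma_n\to h\in G_I,\qquad\gamma_nu_n\to v\in V_\lambda\setminus\{0\},\qquad\gamma_nz_n\to z',$$
and $\xi\cdot z'\notin hV_I(C)+V_\lambda(C|v|_\lambda)$ for all $\xi\in\Xi$.

*Proof.* Call $w\in V$ admissible if $|w|_\nu\le2C$ for all $\nu\in I$. For $t\in H_I$ put
$$\|w\|_t=\max_{\nu\notin I}e^{\chi_\nu(t)}|w|_\nu .$$
For $y\in\Omega^\ell$, let $\psi(y,t)$ be the least value of $\|w\|_t$ over the admissible lifts $w$ of the points $\xi\cdot y$, $\xi\in\Xi$. It is $\infty$ if there are none. The hypothesis on $z$ shows that $\psi(z_n,0)\ge\delta_1>0$ for large $n$.

**Step 1: One move.** We claim that for distinct $\lambda,\mu\notin I$ there are $\delta_0,K>0$ with the following property. For all $y$ and $t$, some $s\in H_{I\cup\{\mu\}}$ satisfies
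$$|s|\le K,\qquad\chi_\lambda(s)\ge1,\qquad\psi(y,t+s)\ge\min\{\delta_0,\psi(y,t)\}.$$

Suppose that this fails at $(y_n,t_n)$ for $\delta_0=1/n$ and $K=n$. Put $\varepsilon_n=\psi(y_n,t_n)$, which is positive. A fixed $s$ changes $\psi$ by a bounded factor, so $\varepsilon_n\to0$.

For each $\xi$ choose an admissible lift $w_{\xi,n}$ of $\xi\cdot y_n$ of least norm $\|\cdot\|_{t_n}$. Along a subsequence, we may discard the forms that have no admissible lift, and assume that all ratios
$$e^{\chi_\nu(t_n)}|w_{\xi,n}|_\nu/\varepsilon_n\qquad(\nu\notin I)$$
converge in $[0,\infty]$. Let $\Xi_0$ consist of the $\xi$ for which all these limits are finite.

By (F2), a sequence in $R$ with bounded $I$-components and with norm $\|\cdot\|_{t_n}$ tending to $0$ is eventually zero. This has two consequences.

- Apart from the $w_{\xi,n}$ with $\xi\in\Xi_0$, all admissible lifts have norm greater than $M_n\varepsilon_n$, where $M_n\to\infty$.
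- Every integer relation among the $\xi\in\Xi_0$ eventually holds among the $w_{\xi,n}$.

So the sequences $(w_{\xi,n})_n$, $\xi\in\Xi_0$, taken modulo eventually zero sequences, span a rational vector space $W$ of dimension at most $\ell$.

For $\nu\notin I\cup\{\mu\}$, let $W_\nu\subset W$ be the subspace on which $e^{\chi_\nu(t_n)}|w_n|_\nu=o(\varepsilon_n)$. The intersection of all the $W_\nu$ equals the intersection over some set $J$ of at most $\ell$ indices. By (F1), we can choose $s\in H_{I\cup\{\mu\}}$ with $\chi_\nu(s)$ as large as we please for all $\nu\in J\cup\{\lambda\}$.

Let $\xi\in\Xi_0$. If $(w_{\xi,n})\notin W_\nu$ for some $\nu\in J$, such a choice gives $\|w_{\xi,n}\|_{t_n+s}\ge\varepsilon_n$ for large $n$. Otherwise the norm $\|w_{\xi,n}\|_{t_n}\ge\varepsilon_n$ is eventually attained at $\mu$, and the same inequality holds because $\chi_\mu(s)=0$. Thus $\psi(y_n,t_n+s)\ge\varepsilon_n$ for large $n$. This contradiction proves the claim.

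Take $\delta_0,K$ valid for all pairs $(\lambda,\mu)$, and put $\delta=\min\{\delta_0,\delta_1\}$. We call the passage from $t$ to $t+s$ a $(\lambda,\mu)$-move. It preserves the inequality $\psi\ge\delta$.

**Step 2: Isolating one direction.** For $\nu\notin I$ define the depths
$$D_{\nu,n}(t)=-\chi_\nu(t)-\log|u_n|_\nu\in(-\infty,\infty].$$
Their minimum is finite, because $u_n\notin V_I$. A $(\lambda,\mu)$-move lowers the $\lambda$-depth by at least $1$ and fixes the $\mu$-depth. It changes every finite depth by at most a constant $K'$.

Call a sequence $t_n\in H_I$, defined along a subsequence, good if

- $\psi(z_n,t_n)\ge\delta$;
- $D_n=\min_\nu D_{\nu,n}(t_n)$ tends to infinity;
- each ratio $D_{\nu,n}(t_n)/D_n$ converges in $[1,\infty]$.

Its active set is the nonempty set of $\nu$ for which the limit is finite. The sequence $t_n=0$ has a good subsequence. Choose a good sequence whose active set is as small as possible.

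Suppose that this set contains distinct $\lambda,\mu$. Apply $(\lambda,\mu)$-moves until the least depth first falls below $\sqrt{D_n}$. This takes $O(D_n)$ moves, and the new least depth is $\sqrt{D_n}+O(1)$. The depths at $\mu$ and at the inactive indices are still at least $D_n$ for large $n$. A subsequence is then good and has a smaller active set, which is impossible.

So the active set is a single index $\lambda$. Given $\varepsilon>0$, apply $(\lambda,\mu)$-moves, for any other $\mu\notin I$, until the $\lambda$-depth lies in $[\log(1/\varepsilon),\log(1/\varepsilon)+K']$. This takes $O(D_n)$ moves, so all other depths still tend to infinity. Call the resulting points $t_n$ again.

**Step 3: Passing to the limit.** Choose $\gamma_n\in\Gamma'$ whose exponent vectors are at bounded distance from $t_n$. Then
$$\kappa^{-1}\le|\gamma_n|_\nu e^{-\chi_\nu(t_n)}\le\kappa\qquad(\nu\in\Lambda),$$
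with $\kappa$ depending only on $\Gamma'$. Along a subsequence the three asserted limits exist, and $0<|v|_\lambda\le\kappa\varepsilon$.

Suppose that $\xi\cdot z'=hw+w'$ with $w\in V_I(C)$ and $w'\in V_\lambda(C|v|_\lambda)$. Take lifts of $\gamma_n\xi\cdot z_n$ that converge to $hw+w'$, and divide them by $\gamma_n$. For large $n$ these are admissible lifts of $\xi\cdot z_n$, of norm $\|\cdot\|_{t_n}$ at most $C\kappa^2\varepsilon+o(1)$. For $\varepsilon<\delta/(C\kappa^2)$ this contradicts $\psi(z_n,t_n)\ge\delta$. ∎

### 4.4 Invariant Sets of the Solenoid

For finite $\Xi\subset\mathbb Z^d\setminus\{0\}$ and $C>0$, put
$$Z(\Xi,C)=\{(y,g)\in\Omega^d\times G_I:\xi\cdot y\in gV_I(C)\text{ for some }\xi\in\Xi\}.$$
This set is closed and $\Gamma$-invariant. Call its subsets **thin**. A finite union of thin sets is thin. Proposition 4.3(a) is the case $I=\emptyset$ of the following statement.

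*Proposition 4.7:* If $d\ge1$ and $|I|+d+1\le r$, then every proper closed $\Gamma$-invariant set $Y\subset\Omega^d\times G_I$ is thin.

*Proof.* We use induction on $d$, for all $I$ at once.

**The case $d=1$.** Call $(x,g)$ special if $x$ is a torsion point plus an element of $V_I$. Equivalently, $qx\in V_I$ for some integer $q\ge1$.

Let $Y_0\subset\Omega\times G_I$ be closed and $\Gamma'$-invariant. Call $(x,g)\in Y_0$ transversal if it is a limit of points $(x+u_n,g_n)\in Y_0$ with $u_n\to0$ and $u_n\notin V_I$. Since $V\to\Omega$ is a local homeomorphism, the transversal points form a closed $\Gamma'$-invariant set.

*(i) If $Y_0$ has no transversal point, then all its points are special.*

Let $(x,g)\in Y_0$. Since $H_I\ne0$, infinitely many elements of $\Gamma'$ lie in a compact subset of $G_I$. So $\gamma_n(x,g)$ converges in $Y_0$ for some distinct $\gamma_n$. The limit is not transversal, so $(\gamma_n-\gamma_{n'})x\in V_I$ for large $n\ne n'$. Clearing denominators proves (i).

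*(ii) If $Y_0\ne\emptyset$, then it contains a special point.*

We adapt the argument of [Boshernitzan, 1994]. Suppose that there is none. By (i) there is a transversal point. Lemma 4.6 with $\ell=0$ then gives two points $(x',g')$ and $(x'+v,g')$ of $Y_0$, with $v\in V_\lambda\setminus\{0\}$ and $\lambda\notin I$.

Apply Lemma 4.5 to the closed $\Gamma'$-invariant set
$$\{(x_1-x_2,g):(x_1,g),(x_2,g)\in Y_0\}.$$
It shows that this set has a full fibre. Hence $Y_0\cap(Y_0-\tau)\ne\emptyset$ for each torsion point $\tau$, where translation acts on the first coordinate. This intersection is closed, is invariant under a finite-index subgroup, and has no special point. So the argument can be repeated.

It follows that for each $N$ some fibre of $Y_0$ contains a coset of $\Omega[N!]$. Using $\Gamma'$, move the base points of these fibres into a compact set. In the limit we obtain a full fibre. It contains a special point, which is a contradiction.

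Now let $Y$ be proper, closed and $\Gamma$-invariant. If it had transversal points, then by (ii) one of them would be special, say $(\tau+u,g)$. Lemma 4.6 would give a point $(\tau'+hu+v,hg)\in Y$ with $\tau'$ torsion and $v\in V_\lambda\setminus\{0\}$. Lemma 4.5 would then give a full fibre.

So $Y$ has no transversal point, and by (i) all its points are special. Each point therefore has a thin neighbourhood in $Y$. Since $Y$ is the union of the $\Gamma$-translates of a compact set, $Y$ is thin.

**The case $d\ge2$.** A sheet is a set $\{y:\xi\cdot y=x\}\times\{g\}$ with $\xi\in\mathbb Z^d$ primitive. We call $\xi$ its direction.

**Step 1: Every closed invariant set $Y'$ that is not thin contains a sheet.** By induction, $Y'$ projects onto $\Omega^{d-1}\times G_I$. Choose $\lambda\notin I$ and $v\in V_\lambda^{d-1}$ with rationally independent coordinates. Then $((v,x),1)\in Y'$ for some $x\in\Omega$.

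Since $|I|+3\le r$, we may apply (ii) with $I\cup\{\lambda\}$. The orbit closure of $(x,1)$ in $\Omega\times G_{I\cup\{\lambda\}}$ thus contains a point $(\tau+u+v',h)$, with $\tau$ torsion, $u\in V_I$ and $v'\in V_\lambda$. Hence
$$((h_\lambda v,\ \tau+u+v'),\ h_I)\in Y'.$$
The coordinates of $(h_\lambda v,v')$ span a rational space of dimension at least $d-1$. Lemma 4.5 now gives a sheet.

**Step 2: The sheets of $Y$ lie in one thin set.** If $Y$ contains a sheet of direction $\xi$, then by invariance every fibre of $Y$ contains a coset of $\ker\xi$. A nontrivial character is trivial on $\ker\xi$ for at most two primitive $\xi$. So, along any infinite set of directions, the groups $\ker\xi$ equidistribute in $\Omega^d$. As $Y$ is proper, its sheets have only a finite set $\Xi$ of directions.

For each $\xi\in\Xi$, the pairs $(x,g)$ whose sheet lies in $Y$ form a proper closed invariant subset of $\Omega\times G_I$. By the case $d=1$, there are $q$ and $C$ such that every sheet in $Y$ satisfies $qx\in gV_I(C)$.

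**Step 3: The contradiction.** Suppose that $Y$ is not thin, and put $Z=Z(q\Xi,2C)$. The closure of $Y\setminus Z$ is invariant and not thin, so it contains a sheet. After a change of coordinates in $GL_d(\mathbb Z)$, this sheet is
$$\Omega^{d-1}\times\{\tau+u\}\times\{g\},\qquad\tau\text{ torsion},\quad u\in V_I.$$

For each $\lambda\notin I$, Lemma 4.4 provides an element $(1,h_\lambda)\in G_{I\cup\{\lambda\}}$ with $\beta_\lambda=|h_\lambda|_\lambda>1$. Let $Y_\lambda$ be the set of $(z,h)\in\Omega^{d-1}\times G_{I\cup\{\lambda\}}$ such that
$$((z,\ \tau'+h_Iu+h_\lambda v),\ h_Ig)\in Y$$
for some $\tau'$ in the finite set $\Gamma\tau$ and some $v\in V_\lambda$ with $1\le|v|_\lambda\le\beta_\lambda$. This set is closed and invariant.

We check that $Y_\lambda$ is proper. Choose $z$ with $\xi\cdot z\notin V_{I\cup\{\lambda\}}$ for all nonzero $\xi\in\mathbb Z^{d-1}$; almost every $z$ will do. By induction, the orbit of $(z,1)$ is dense. Suppose that $(z,1)\in Y_\lambda$, with associated vector $v$. Then for every $z'\in\Omega^{d-1}$ some point $((z',\tau'+u+v),g)$ lies in $Y$. Choose $z'\in V_\lambda^{d-1}$ so that the coordinates of $(z',v)$ are rationally independent. Lemma 4.5 gives a full fibre of $Y$, which is impossible.

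By induction, each $Y_\lambda$ is therefore thin. Take parameters $\Xi',C'$ valid for all $\lambda$, and choose $z\in\Omega^{d-1}$ with $\xi\cdot z\notin V_I$ for all $\xi\in\Xi'$. The point $((z,\tau+u),g)$ is a limit of points
$$((z_n,\tau+u+u_n),g_n)\in Y\setminus Z,\qquad u_n\to0.$$
For large $n$ we have $u_n\notin V_I$. Otherwise $q(\tau+u+u_n)\in g_nV_I(2C)$, and the point would lie in $Z$.

Apply Lemma 4.6 with $\ell=d-1$, $\Xi'$ and $C'$. It gives $\lambda\notin I$ and a point $((z',\tau'+hu+v),hg)\in Y$, with $\tau'\in\Gamma\tau$ and $v\in V_\lambda\setminus\{0\}$, such that
$$\xi\cdot z'\notin hV_I(C')+V_\lambda(C'|v|_\lambda)\qquad\text{for all }\xi\in\Xi'.\tag{$*$}$$
By Lemma 4.4, $h$ has a lift $\tilde h\in G_{I\cup\{\lambda\}}$ with $1\le|\tilde h_\lambda^{-1}v|_\lambda\le\beta_\lambda$. Then $(z',\tilde h)\in Y_\lambda$ and $|\tilde h_\lambda|_\lambda\le|v|_\lambda$. Thinness of $Y_\lambda$ contradicts $(*)$. ∎

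This completes the proofs of Proposition 4.3, Theorem 4.2 and Theorems 3.3 and 3.4.

## 5. CONCLUSIONS

Transitivity and periodic points pass from a member to a multiple mapping, but Hausdorff sensitivity does not. When one member is mixing, the only obstruction is a filling point.

For the families studied here, the presence of that obstruction depends only on the multipliers and the dimension. The answer is the same for linear torus maps, nonlinear commuting expanding maps and Chebyshev polynomials. With pairwise coprime multipliers, chaos persists up to exactly $d+1$ maps. Beyond that number, no additional map can restore it.

## 6. FUTURE RESEARCH DIRECTIONS

Two questions are not settled here.

- For $d\ge2$, classify the chaotic families whose multipliers are not pairwise coprime. Such sets can violate (F1).
- Decide which noncommuting families of nonlinear expanding maps have filling points.

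## References

- Alvarez, I. (2024). Extending chaos theory: the role of nonlinearity in multiple mappings. arXiv:2412.12136.
- Auslander, J., and Yorke, J. (1980). Interval maps, factors of maps, and chaos. *Tôhoku Math. J.* 32, 177–188.
- Banks, J., Brooks, J., Cairns, G., Davis, G., and Stacey, P. (1992). On Devaney's definition of chaos. *Amer. Math. Monthly* 99, 332–334.
- Berend, D. (1984). Multi-invariant sets on compact abelian groups. *Trans. Amer. Math. Soc.* 286, 505–535.
- Boshernitzan, M. (1994). Elementary proof of Furstenberg's Diophantine result. *Proc. Amer. Math. Soc.* 122, 67–70.
- Furstenberg, H. (1967). Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation. *Math. Systems Theory* 1, 1–49.
- Ghane, F. H., Rezaali, E., and Sarizadeh, A. (2019). Sensitivity of iterated function systems. *J. Math. Anal. Appl.* 469, 493–503.
- Lindenstrauss, E., and Wang, Z. (2012). Topological self-joinings of Cartan actions by toral automorphisms. *Duke Math. J.* 161, 1305–1350.
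- Sarizadeh, A. (2026). Equicontinuity of the Hutchinson operator $F$ and sensitivity of $F_-$. arXiv:2601.18530.
- Shub, M. (1969). Endomorphisms of compact differentiable manifolds. *Amer. J. Math.* 91, 175–199.
- Wang, Z. (2011). Rigidity of commutative non-hyperbolic actions by toral automorphisms. arXiv:1101.0321.
- Yu, H. (2020). Times two, three, five orbits on $\mathbb T^2$. arXiv:2009.00441.
- Zhao, Y. (2023). Devaney chaos of multiple mappings from a set-valued view. arXiv:2311.03715.
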